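\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\gh}{g_{1/2}}
\newcommand{\bgh}{\bar g_{1/2}}
\newcommand{\st}[1]{\xrightarrow{#1}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}
\title{A short proof of the local characterization\\ of regular $B_2$-type crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parskip=3pt

\section{Introduction}

Stembridge \cite{stem} described the crystal graphs of highest weight modules over simply-laced algebras by local conditions. For the first doubly laced algebra, $sp(4)$, he conjectured a list of relations between the crystal operators, and Sternberg \cite{stern} proved them. Danilov, Karzanov and Koshevoy \cite{DKK06} refined these relations to a system of axioms (K0)--(K5) and called the graphs obeying it {\em R-graphs}. Their main theorem says that the connected R-graphs are exactly the crystal graphs of irreducible integrable $U_q(sp(4))$-modules. To prove it, they contract the strings of one color, decompose the quotient into ``sails'', match the result with a crossing model, and match that model with Littelmann's two cones and the piecewise-linear map between them.

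Two other systems of axioms appeared later. The one in \cite{DKK09} (see also \cite{err}) is treated by means of sails, a worm model and Littelmann's paths. Tsuchioka \cite{tsu} verifies his axioms in Lusztig's parametrization, and proves their sufficiency by Stembridge's method, for graphs that are assumed to have a vertex from which all others can be reached.

In this paper we give a short proof of the theorem of \cite{DKK06}. The graph is not assumed to be finite or to have a source. The proof rests on two observations. First, in Kashiwara's coordinates on a regular crystal, the labels of edges and the action of both operators are governed by just two integers. So the axioms are verified by following six short walks in the plane, with no change of parametrization. Second, in any R-graph the label of an edge can be read from the three steps preceding it. So a regular crystal can be mapped into the graph level by level. The map is a covering, which makes it unnecessary to analyze the global structure of an R-graph, or to prove beforehand that it is finite or has only one source.

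Building an isomorphism level by level is Stembridge's idea \cite[Proposition 1.4]{stem}, and it is also used in \cite{tsu}. The two integers are the linear forms $\beta_1,\beta_2$ of Nakashima and Zelevinsky \cite{NZ}. The only results we take on trust are general facts on crystal bases, valid in every finite type; they are stated in Section 4.

Section 2 recalls the axioms and states the theorem. Section 3 draws local consequences from the axioms. In Section 4 we show that regular crystals are R-graphs, and in Section 5 we prove the converse.

\section{Axioms for $B_2$-type regular crystals}

We use the Cartan matrix $(a_{ij})=\begin{pmatrix}2&-2\\-1&2\end{pmatrix}$. Let $G$ be a nonempty digraph whose edges have color 1 ({\em red}) or color 2 ({\em green}). The axioms below are those of \cite{DKK06}, with the pictures written out as words.

\begin{itemize}
\item[(K0)] The edges of each color $i$ split the vertex set into finite simple directed paths, the {\em $i$-strings}.
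\end{itemize}

Let $t_i(x)$ and $h_i(x)$ be the numbers of edges before and after $x$ on its $i$-string. Let $E_ix$ and $F_ix$ be the previous and the next vertex on this string, when they exist.

\begin{itemize}
\item[(K1)] Along a red edge $h_2-t_2$ grows by 1. Along a green edge $h_1-t_1$ grows by 2.
\item[(K2)] Along an edge of color $i$, the length $t_{3-i}$ does not increase and $h_{3-i}$ does not decrease.
\end{itemize}

The {\em label} of a red edge is the increment of $h_2$ along it, and the label of a green edge is half the increment of $h_1$. We write $r_a$ for a red edge labeled $a$ and $g_b$ for a green edge labeled $b$. So there are five kinds of edges, with the following increments:
\begin{equation}\label{inc}
\begin{array}{c|rrrrr}
 & r_0 & r_1 & g_0 & \gh & g_1\\ \hline
t_1 & 1 & 1 & -2 & -1 & 0\\
h_1 & -1 & -1 & 0 & 1 & 2\\
t_2 & -1 & 0 & 1 & 1 & 1\\
h_2 & 0 & 1 & -1 & -1 & -1
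\end{array}
\end{equation}

A word in these letters, read from left to right, describes a walk; a bar marks an edge traversed against its direction. A word {\em starts} ({\em ends}) at $x$ if it describes a walk from $x$ (to $x$). Such a walk is unique, by (K0). A relation between two words {\em holds at $x$} if both words start at $x$ and the two walks have a common end. Six relations occur:
\begin{align*}
g_1r_0&=r_0g_1, \tag{R1}\\
g_0r_1&=r_1g_0, \tag{R2}\\
g_1r_0r_1g_0&=r_1g_0g_1r_0, \tag{R3}\\
\gh r_0r_1\gh&=r_1g_0g_1r_0, \tag{R4}\\
g_1r_0\bgh r_1g_0&=r_1\gh r_0, \tag{R5}\\
(g_1r_0r_1g_0)(r_1\gh r_0)&=(r_1\gh r_0)(g_1r_0r_1g_0). \tag{R6}
\end{align*}

The {\em dual} graph $G^*$ is obtained by reversing all edges. This exchanges $t_i$ with $h_i$ and turns a label $a$ into $1-a$. It exchanges (R1) with (R2) and takes each of (R3)--(R6) to itself.

\begin{itemize}
\item[(K3)] The labels along any string form a nondecreasing sequence.
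\item[(K4)] If $r_ag_b$ starts at $x$, then $a=0\Leftrightarrow b=1$, and in that case (R1) holds at $x$. Dually, if $g_br_a$ starts at $x$, then $b=0\Leftrightarrow a=1$, and in that case (R2) holds at $x$.
\item[(K5)] Both in $G$ and in $G^*$, if the two words of a premise start at $x$, then the corresponding relation holds at $x$:
\begin{center}
\begin{tabular}{l|c|l}
premise & relation & in \cite{DKK06}\\ \hline
$g_1$ and $r_1g_0$ & (R3) & Picture 1a\\
$\gh$ and $r_1g_0$ & (R4) & dual of Picture 1b\\
$g_1r_0r_0$ and $r_1\gh$ & (R5) & Picture 1c\\
$g_1r_0r_1$ and $r_1\gh$ & (R6) & Picture 2
\end{tabular}
\end{center}
\end{itemize}

{\bf Remark}. Picture 1c also shows an edge $r_1$ entering the tail of the barred edge. This edge is forced by (K0)--(K4); see Lemma 1(ii). The vertices drawn as distinct in a picture are automatically distinct, since by (\ref{inc}) they differ in $(t_1,h_1,t_2,h_2)$.\medskip

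{\bf Definition}. A graph satisfying (K0)--(K5) is an {\em R-graph}. The crystal graph $B(\lambda)$ of the irreducible integrable $U_q(sp(4))$-module with highest weight $\lambda$ is a {\em regular $B_2$-type crystal}.\medskip

Note that the dual of an R-graph is an R-graph.\medskip

{\bf Theorem 1} \cite{DKK06}. {\em Every regular $B_2$-type crystal is a connected R-graph, and every connected R-graph is isomorphic to a regular $B_2$-type crystal.}

\section{Local structure of R-graphs of $B_2$-type}

In this section $G$ is an arbitrary R-graph. We use table (\ref{inc}) without further mention. The first lemma collects immediate consequences of the axioms; its first two parts are essentially observed in \cite[Section 2]{DKK06}.\medskip

{\bf Lemma 1}. {\em
{\rm (i)} A red edge leaving $x$ has label $0$ if and only if $\gh$ or $g_1$ ends at $x$. A green edge leaving $x$ has label $1$ if and only if $r_1$ does not end at $x$.

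{\rm (ii)} Every edge $\gh$ is the middle edge of a path $r_1\gh r_0$.

{\rm (iii)} If $g_1$ and $r_1\gh$ start at $x$, then {\rm (R5)} or {\rm (R6)} holds at $x$.}\medskip

{\em Proof}. (i) If an edge of the other color enters $x$, this is (K4). If none does, the label is 1, because $t_1$ and $t_2$ cannot become negative.

(ii) We have $t_1>0$ at the tail of the edge and $h_1>0$ at its head. So the two red edges exist, and (K4) gives their labels.

(iii) Since $h_1(F_2x)\ge 3$, the edge $g_1$ is followed by two red edges. The first is $r_0$ by (K4). Now apply (K5).\QED

The next lemma excludes the one configuration about which (K5) is silent. It is part of property $(**)$ in \cite[Section 3]{DKK06}, which is stated there without a detailed proof.\medskip

{\bf Lemma 2}. {\em $G$ contains no path $r_1r_1\gh$.}\medskip

{\em Proof}. Suppose it does, and among the ends of such paths choose $y$ with the least $t_1(y)$. Then $t_1(y)\ge1$ and $h_2(y)\ge1$, and $r_0$ starts at $y$ by Lemma 1(ii). By (K3), the red edge entering $y$ is $r_0$. Hence $t_2(E_1y)>0$, and some path $g_br_0$ ends at $y$. Here $b\ne0$ by (K4). If $b=1$, then (K5), applied to $G^*$, shows that (R4) ends at $y$. But $r_0r_1\gh$ and $r_1r_1\gh$ cannot end at the same vertex. So $b=\frac12$.

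By Lemma 1(ii), a path $r_1\gh r_0$ now leads from some vertex $x$ to $y$. No edge $r_1$ ends at $x$, for otherwise $r_1r_1\gh$ would end at $E_1y$, contrary to the choice of $y$. Also $h_2(x)=h_2(y)\ge1$. So $g_1$ starts at $x$ by Lemma 1(i), and (R5) or (R6) holds at $x$ by Lemma 1(iii).

In the case (R5), an edge $g_0$ ends at $y$. This gives a path $g_0r_0$, contrary to (K4). In the case (R6), the word $g_1r_0r_1$ starts at $y$. Since $r_0$ starts at $y$ and $h_2(F_1y)=h_2(y)>0$, relation (R1) holds at $y$. So $r_0g_1r_1$ starts at $y$, again contrary to (K4).\QED

{\bf Lemma 3}. {\em
{\rm (i)} If edges of both colors leave $x$, then one of {\rm (R1)--(R6)} holds at $x$. If edges of both colors enter $y$, then one of {\rm (R1)--(R6)} holds at some vertex and ends at $y$.

{\rm (ii)} If both sides of one of {\rm (R1)--(R6)} start at $x$, then they have a common end.}\medskip

{\em Proof}. (i) Let $r_a$ and $g_b$ leave $x$. By (K2), each of them is followed by an edge of the other color. If $a=0$ or $b=0$, then (K4) gives (R1) or (R2). Let $a=1$ and $b\ne0$. By (K4), either $r_1g_0$ or $r_1\gh$ starts at $x$. In the first case (K5) gives (R3) or (R4). In the second case $b=1$, since for $b=\frac12$ Lemma 1(ii) would give a path $r_1r_1\gh$ through $x$, contrary to Lemma 2. So Lemma 1(iii) applies. The second assertion is the first one for $G^*$.

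(ii) The two sides contain the premise of the relevant implication in (K4) or (K5). For (R5) we use that $r_0$ starts at the head of the barred edge, by Lemma 1(ii).\QED

{\bf Lemma 4}. {\em The label of an edge of a given color leaving $x$ is determined, by the same rule in all R-graphs, by the words of the directed paths of length at most $3$ ending at $x$.}\medskip

{\em Proof}. By Lemma 1(i), it remains to consider a green edge leaving the head $x$ of an edge $r_1$. Its label is $0$ or $\frac12$. We claim that it is $\frac12$ if and only if $t_1(x)=1$ or $\gh r_0r_1$ ends at $x$.

If $t_1(x)=1$, the label $0$ is impossible. If $\gh r_0r_1$ leads from $z$ to $x$, then $h_1(z)=h_1(x)+1>0$, so edges of both colors leave $z$. The only relation with a side beginning with $\gh$ is (R4). By Lemma 3(i) it holds at $z$, so $\gh$ starts at $x$.

Conversely, let the label be $\frac12$ and $t_1(x)\ge2$. Then edges of both colors enter $F_2x$. The only relation with a side ending with $\gh$ is (R4). By Lemma 3(i) it ends at $F_2x$, so $\gh r_0r_1$ ends at $x$.\QED

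{\bf Lemma 5}. {\em $G$ has a source, that is, a vertex with $t_1=t_2=0$.}\medskip

{\em Proof}. Among the vertices with $t_2=0$ choose $x$ with the least $t_1(x)$, and suppose $t_1(x)>0$. Then $r_1$ or $r_0$ ends at $x$. An edge $r_0$ has $t_2>0$ at its tail, so by (K4) it is preceded by $g_1$ or $\gh$. By Lemma 1(ii), therefore, one of the words $r_1$, $g_1r_0$, $r_1\gh r_0$ ends at $x$. Each of them preserves $t_2$ and raises $t_1$ by 1, so its first vertex contradicts the choice of $x$.\QED

\section{Planar model for $B_2$-type crystals}

We use the following standard facts, due to Kashiwara. Let $\lambda=H\lambda_1+A\lambda_2$, where $\lambda_1,\lambda_2$ are the fundamental weights and $H,A\in\mathbb Z_+$.

\begin{itemize}
\item[(F1)] The graph $B(\lambda)$ satisfies (K0) and (K1). It has a source $s$ with $h_1(s)=H$ and $h_2(s)=A$, and every vertex is reached from $s$ by a directed path. The dual graph $B(\lambda)^*$ is again a regular crystal, that of the dual module. See \cite{kas91,kas95}.

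\item[(F2)] Put $i_k=1$ for odd $k$ and $i_k=2$ for even $k$. The vertices of $B(\lambda)$ can be identified with distinct finitely supported sequences $x=(x_1,x_2,\ldots)$ of nonnegative integers, with $s=0$, in such a way that
$$
t_i(x)=\max_{k:\;i_k=i}\sigma_k(x),\qquad\mbox{where}\quad \sigma_k(x)=x_k+\sum_{j>k}a_{i_ki_j}x_j .
$$
If $F_ix$ exists, it is obtained by adding 1 to $x_k$ for the least $k$ attaining this maximum. This is the inclusion of $B(\lambda)$ in $B(\infty)$ followed by the Kashiwara embedding \cite{kas93}; see \cite[Section 2.4]{NZ} and \cite[Sections 3 and 4.1]{nak}.
\end{itemize}

\subsection{Two coordinates}

Call adding 1 to $x_k$ {\em step $k$}. Every vertex satisfies
\begin{equation}\label{cone}
2x_2\ge x_3\ge 2x_4,\qquad x_k=0\ \mbox{ for }k\ge5.
\end{equation}
This is known \cite[Theorem 4.1]{NZ}, and it follows at once by induction from $s$. Indeed, under (\ref{cone}) we have $\sigma_3=x_3-2x_4\ge0$, $\sigma_4=x_4\ge0$ and $\sigma_k=0$ for $k\ge5$, so only steps 1--4 occur. Put
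$$
u=\sigma_1-\sigma_3=x_1-2x_2+x_3,\qquad v=\sigma_2-\sigma_4=x_2-x_3+x_4 .
$$
Step 3 requires $u<0$, whence $x_3+1\le 2x_2$. Step 4 requires $v<0$, whence $2x_4+2\le 2x_3-2x_2\le x_3$. So (\ref{cone}) is preserved.

We now have
$$
t_1=x_3-2x_4+\max(u,0),\qquad t_2=x_4+\max(v,0).
$$
These formulas show that $t_2$ drops by 0 or 1 along a red edge, and $t_1$ drops by 0, 1 or 2 along a green edge. Together with (K1), this gives (K2) and the following description of the edges leaving a vertex:
\begin{equation}\label{rule}
\begin{array}{l|c|c|c|l}
\mbox{color}&\mbox{case}&\mbox{step}&\mbox{change of }(u,v)&\mbox{edge}\\ \hline
\mbox{red}&u\ge0&1&(1,0)&r_1\\
\mbox{red}&u<0&3&(1,-1)&r_0\mbox{ if }v>0;\ \ r_1\mbox{ if }v\le0\\
\mbox{green}&v\ge0&2&(-2,1)&g_1\mbox{ if }u\le0;\ \ \gh\mbox{ if }u=1;\ \ g_0\mbox{ if }u\ge2\\
\mbox{green}&v<0&4&(0,1)&g_0
\end{array}
\end{equation}
Thus a red edge is $r_0$ exactly when it leaves the quadrant $u<0<v$, and a green edge is $g_1$ exactly when it leaves the quadrant $u\le0\le v$. (Here and below, an edge {\em leaves} a region if its tail lies there.)

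\subsection{Verification of the axioms}

{\bf Proposition 1}. {\em $B(\lambda)$ is an R-graph.}\medskip

{\em Proof}. Axioms (K0)--(K2) are already known. Along a red string $u$ increases and $v$ does not, so $r_0$ never follows $r_1$. Along a green string $v$ increases and $u$ does not, so by (\ref{rule}) the label cannot drop. This gives (K3). As $B(\lambda)^*$ is also a regular crystal, it suffices to check the first half of (K4), and the four implications of (K5) in $B(\lambda)$ itself.

By (\ref{rule}), the head of a red edge lies in $u\le0\le v$ if and only if its tail lies in $u<0<v$. So $a=0\Leftrightarrow b=1$ in any path $r_ag_b$. A path $r_0g_1$ consists of steps $3,2$, and $h_1,h_2\ge1$ at its first vertex. From that vertex one can also make steps $2,3$, and they spell $g_1r_0$. This proves (K4).

Let $x$ satisfy a premise of (K5), so that $h_1(x),h_2(x)\ge1$. Rule (\ref{rule}) gives the following walks in the $(u,v)$-plane, with the steps written over the arrows:
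{\small
$$
\begin{array}{llll}
W_1 & g_1r_0r_1g_0 & u\le0: &(u,0)\st2(u{-}2,1)\st3(u{-}1,0)\st3(u,-1)\st4(u,0)\\[2pt]
W_2 & r_1g_0g_1r_0 & u<0: &(u,0)\st3(u{+}1,-1)\st4(u{+}1,0)\st2(u{-}1,1)\st3(u,0)\\[2pt]
W_3 & r_1\gh r_0 & v\ge0: &(0,v)\st1(1,v)\st2(-1,v{+}1)\st3(0,v)\\[2pt]
W_4 & g_1r_0\bgh r_1g_0 & v>0: &(0,v)\st2(-2,v{+}1)\st3(-1,v)\xleftarrow{2}(1,v{-}1)\st1(2,v{-}1)\st2(0,v)\\[2pt]
W_5 & \gh r_0r_1\gh & v\ge0: &(1,v)\st2(-1,v{+}1)\st3(0,v)\st1(1,v)\st2(-1,v{+}1)\\[2pt]
W_6 & r_1g_0g_1r_0 & v\ge0: &(1,v)\st1(2,v)\st2(0,v{+}1)\st2(-2,v{+}2)\st3(-1,v{+}1)
\end{array}
$$}%
We must check that their edges exist in $B(\lambda)$. The backward edge of $W_4$ exists because $t_2\ge v>0$ at the point $(-1,v)$; it is step 2 because step 4 always ends in $v\le0$. A forward edge of color $i$ exists whenever $h_i>0$. By (\ref{inc}), the successive pairs $(h_1,h_2)$ are bounded below as follows, where $30$ stands for $(3,0)$, and so on:
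$$
\begin{array}{ll@{\qquad}ll}
W_1W_3:&11,30,20,11,10,01,10,00; & W_2,\ W_6:&11,02,01,20,10;\\
W_3W_1:&11,02,11,01,20,10,01,00; & W_5:&11,20,10,01,10;\\
W_4:&11,30,20,11,02,01.&&
\end{array}
$$
So the required $h_i$ is positive at every forward step.

Two walks from $x$ have a common end if they make each step the same number of times, a backward step counting as $-1$. If $\gh$ starts at $x$, then $u=1$ and $v\ge0$, and $W_5,W_6$ give (R4). In the other three premises $g_1$ and $r_1$ start at $x$, which means that $u\le0\le v$ and $uv=0$. There are three cases.
\begin{itemize}
\item If $u<0=v$, then $W_1,W_2$ give (R3).
\item If $u=0<v$, then $W_4,W_3$ give (R5). Here $g_1r_0r_0$ starts at $x$, since the red edge leaving $(-1,v)$ is $r_0$.
\item If $u=v=0$, then $W_1$ and $W_3$ are loops in the plane, and $W_1W_3$, $W_3W_1$ give (R6).
\end{itemize}
In each case $x$ satisfies the premise of the relation obtained. The three premises exclude one another, so (K5) follows.\QED

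\section{$G\cong B(\lambda)$}

By (F1) and Proposition 1, every $B(\lambda)$ is a connected R-graph. Conversely, let $G$ be a connected R-graph. Take a source $s'$ of $G$ (Lemma 5), and put $\lambda=h_1(s')\lambda_1+h_2(s')\lambda_2$. Define the {\em depth} of a vertex $x$ of $B(\lambda)$ to be $x_1+x_2+x_3+x_4$. Every edge raises the depth by 1, and $s$ is the only vertex of depth 0.\medskip

{\bf Claim}. {\em There is a map $\phi$ from the vertices of $B(\lambda)$ to those of $G$ that preserves $t_1,h_1,t_2,h_2$ and takes each edge to an edge of the same color.}\medskip

{\em Proof}. Put $\phi(s)=s'$, and suppose that $\phi$ has been defined, with these properties, up to depth $d$. Then $\phi$ preserves labels. Since it preserves $t_1$ and $t_2$, it matches the directed paths ending at any $x$ of depth at most $d$ with the directed paths ending at $\phi(x)$.

Let $x$ have depth $d$. An edge of color $i$ leaves $x$ if and only if one leaves $\phi(x)$. By Lemma 4, applied to both graphs, the two edges have the same label. So $F_ix$ and $F_i\phi(x)$ have the same $t_1,h_1,t_2,h_2$, and we put
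$$
\phi(F_ix)=F_i\phi(x).
$$
This gives a value to every vertex $y$ of depth $d+1$. It gives two values if edges of both colors enter $y$, and we must show that they agree.

By Lemma 3(i), one of (R1)--(R6) leads from some vertex $z$ to $y$. One of its sides ends with a red edge and the other with a green edge. On each side, all vertices but the last have depth at most $d$; on the left side of (R5) their depths are $d-2,\,d-1,\,d,\,d-1,\,d$. Hence both words start at $\phi(z)$ in $G$, and they end at $F_1\phi(E_1y)$ and $F_2\phi(E_2y)$. These two vertices coincide by Lemma 3(ii).\QED

The map $\phi$ matches the edges at each vertex $x$ with the edges at $\phi(x)$. So its image is closed under passing to neighbors, and $\phi$ is onto because $G$ is connected.

Suppose $\phi(x)=\phi(y)$. Take a sequence of operators $E_i$ that moves $x$ to $s$. It moves $\phi(x)$ to $s'$. Hence it can be applied to $y$, and moves $y$ to a vertex with $t_1=t_2=0$. By (F1), that vertex is $s$. Retracing the sequence from $s$ gives $x=y$.

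Thus $\phi$ is an isomorphism of colored digraphs, and Theorem 1 is proved.\QED

\end{document}
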